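\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}

\title{Filling secants and general projections by Weierstrass division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ran's theorem that rational curves through a general
point, having prescribed contact with a smooth subvariety, move in families
with the expected dimension and singularities. The coefficients of the
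Weierstrass polynomials defining the intersection are part of a coordinate
system on the space of all curves, and the theorem can be read off in these
coordinates. The same method gives Ran's two theorems on general projections.
\end{abstract}
\maketitle

A smooth space curve, projected from a general point, acquires only nodes. For
a smooth variety $X\subset\PP^m$ of any dimension, the corresponding problem is
to describe the lines through a general point that meet $X$ with given
multiplicities. Following work of Mather \cite{Ma}, Ran \cite{R1}, Beheshti and
Eisenbud \cite{BE1} and others, Gruson and Peskine \cite{GP} showed that these
lines form families of the expected dimension with smooth normalization. Ran
\cite{R} then went further in three directions, treating

-- rational curves in an arbitrary ambient space, which is his main result
(Theorem~\ref{main} below);

-- fibres of embedding dimension at most $2$ in a general projection from a
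centre of any dimension (Theorem~\ref{planar});

-- curvilinear fibres of such a projection, with their multiplicities
(Theorem~\ref{curvi}).

We reprove all three. In \cite{R} the main theorem is approached through four
deformation problems: one preserves either the length or the multiplicities, of
either the whole intersection or a part of it. Each problem has its own sheaf
and its own obstruction theory, formulated with Lie atoms, and the last two
require a study of nested Hilbert schemes. Here these are replaced by the
single statement that an explicit map is a submersion. There are three steps.

-- Weierstrass division defines the intersection of $X$ with the curves near
$L$ by polynomials in one variable. Their coefficients give a map $\Phi$ on the
space of \emph{all} curves.

-- If $L$ contains a general point $y$, cancelling poles at $y$ shows that
$\Phi$ is a submersion.

-- Every secant condition now says that polynomials with independent
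coefficients have a common factor of a given shape. It is solved by writing
down the factor and the quotients.

Besides the theorems of Weierstrass and Sard, the main proof needs only
textbook facts about bundles on $\PP^1$ and about the Hilbert scheme of
unconstrained curves.

Several ideas are borrowed. Using a general point to produce enough normal
fields, and then multiplying these by functions, is Ran's strategy. The kernel
of the map $\rho$ in \S\ref{local} is his contact sheaf, and
Lemma~\ref{division} is an elementary substitute for his vanishing of $H^1$.
For linear projections this idea goes back to Mather's modular submanifolds
\cite{Ma}, and Lemma~\ref{division2} is a form of a lemma of Beheshti and
Eisenbud \cite[\S3]{BE2}. Gruson and Peskine \cite[\S2]{GP} express secancy by
remainders of polynomial division. Our coordinates amount to Morin's normal
form \cite{Mo} for stable maps of corank one, whose multiple point spaces are
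known to be smooth \cite{MM}. No result of these papers is assumed. What we add
is the direct construction of such coordinates for rational curves, and the
deduction of the whole theorem from them.

In \S\ref{secants} we define the secant loci and say which points are general.
The map $\Phi$ is constructed in \S\ref{local} and shown to be a submersion in
\S\ref{poles}. The main theorem follows in \S\ref{mainsec}. The last two
sections deal with projections.

\emph{Conventions.} We work over $\CC$, and local statements refer to the
analytic topology. If $L$ is a smooth projective curve in the smooth locus of a
projective variety, with normal bundle $N$, then the Hilbert scheme has tangent
space $H^0(N)$ at $L$, and is smooth there when $H^1(N)=0$ \cite[\S4.3]{S}.

\section{Secants and general points}\label{secants}

\subsection{Secants}
Let $P$ be an irreducible projective variety of dimension $m$, let $Y$ be a
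smooth analytic open subset of $P$, and let $X\subset Y$ be a closed
submanifold of codimension $c\ge1$, possibly disconnected. Let $\GG$ be an
analytic open subset of the Hilbert scheme of $P$ whose points are smooth
rational curves in $Y$. Write $\cL\to\GG$ for the universal curve and
$e:\cL\to Y$ for the evaluation map. We discard the curves contained in $X$,
which form a closed subset of $\GG$ and miss a general point. Then $L\cap X$ is
an effective divisor on $L$ for each $L\in\GG$.

Let $(d.)=(d_1,\dots,d_r)$ be a partition of $d$. A divisor has \emph{type}
$(d.)$ if it can be written $\sum d_jx_j$, and is \emph{properly} of this type
if the $x_j$ are distinct. We call $L$ a \emph{proper $(d.)$-secant} if
$L\cap X$ is properly of type $(d.)$. Put
\[
\tilde S_{(d.)}=\{(L,W): W\subset L\cap X \text{ is a divisor of type }(d.)\}.
\]
Locally over $\GG$, this is the subspace of the product of $\GG$ with the
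variety of divisors of type $(d.)$ on $\PP^1$ defined by the vanishing on $W$
of the equations of $X$. It is finite over $\GG$. Its image is denoted
$S_{(d.)}$, and $S_d=S_{(1,\dots,1)}$. In \cite{R} these spaces carry an extra
subscript $Y$.

\subsection{General points}\label{general}
Stratify the reduced space of each $\tilde S_{(d.)}$ by its regular locus, the
regular locus of its singular locus, and so on. This gives countably many
manifolds $B$, each carrying a family of curves $\cL_B\to B$. Call $y\in Y$
\emph{general} if $y\notin X$ and $y$ is a regular value of every evaluation
map $\cL_B\to Y$. By Sard's theorem, the other points form a set of measure
zero.

In algebraic situations this is the usual notion. Suppose that the curves have
bounded degree (as when $\GG$ is connected), and that $X$ is an analytic open
subset of a smooth algebraic variety $X'$ mapping to $P$. This covers unions of
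branches of an algebraic subvariety, by taking $X'$ in its normalization. Then
only finitely many partitions occur, and each $\tilde S_{(d.)}$ is an analytic
open subset of the algebraic scheme of pairs $(L,W)$, where $W\subset X'$ maps
isomorphically onto a divisor of type $(d.)$ on $L$. By generic smoothness, all
points of $Y$ outside a proper Zariski closed subset of $P$ are general. For
arbitrary analytic $X$, see Remark~\ref{null}.

\begin{lem}\label{span}
Let $L\in\GG$ contain a general point $y$. Let $N$ be its normal bundle, and
write $L\cap X=\sum_{i=1}^s k_ip_i$ with distinct $p_i$. Then $L$ belongs to a
family of curves over a germ of manifold $B$ such that

{\rm(a)} each member meets $X$ in a divisor $\sum k_ip_i'$, with $p_i'$ near
$p_i$;

{\rm(b)} the image $T\subset H^0(N)$ of the tangent space of $B$ spans the
fibre $N_y$.
\end{lem}

\begin{proof}
Take the stratum of $\tilde S_{(k.)}$ through $(L,L\cap X)$. For a nearby pair
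$(L',W')$ we have $W'=L'\cap X$, by semicontinuity of length. This divisor has
at most $s$ points and has degree $k_i$ near $p_i$, which gives (a). Statement
(b) holds because $\cL_B\to Y$ is a submersion over $y$.
\end{proof}

\section{Local equations of the intersection}\label{local}

Fix $L\in\GG$ with normal bundle $N$. Write $Z=L\cap X=\sum_{i=1}^s k_ip_i$
with distinct $p_i$, and $k=\sum k_i$.

\subsection{Deformations of $Z$}
The versal deformation space $\Def(Z)$ is the germ at $(t^{k_i})_i$ of the
space of tuples $(F_1,\dots,F_s)$, where $F_i\in\CC[t]$ is monic of degree
$k_i$ and has no term in $t^{k_i-1}$. Such a tuple defines a divisor on $s$
disjoint lines. For a partition $(l.)$ refining $(k.)$, let
$D_{(l.)}\subset\Def(Z)$ be the reduced locus where this divisor has type
$(l.)$. If $(l.)$ has $r$ parts, $D_{(l.)}$ has pure dimension $r-s$: one
chooses $r$ roots, subject to one linear relation on each line. In particular
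$D_{(k.)}$ is a point, while $D_{(1,\dots,1)}=\Def(Z)$. Translating each line
identifies $D_{(l.)}\times\CC^s$ with the germ at $Z$ of the variety of
divisors of type $(l.)$ on $L$.

\subsection{The coefficient map}\label{coefficient}
Suppose $\GG$ is smooth at $L$, with coordinates $u$ centred there. Near
$(L,p_i)$, complete them to coordinates $(u,t)$ on $\cL$ centred at that point.
Let $g=(g_1,\dots,g_c)$ be local equations of $X$ at $p_i$. Their restrictions
to $L$ generate the ideal $(t^{k_i})$, so after multiplying $g$ by an
invertible matrix of functions we have
\[
g|_L=(t^{k_i},0,\dots,0).
\]
The Weierstrass preparation and division theorems give
\begin{equation}\label{weier}
g_1\circ e=U_1F_i,\qquad g_h\circ e=U_hF_i+R_{ih}\quad(2\le h\le c).
\end{equation}
Here $U_1$ is a unit, $F_i$ is a monic polynomial in $t$ of degree $k_i$, the
$R_{ih}$ are polynomials in $t$ of degree $<k_i$, and all coefficients are
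holomorphic in $u$. At $u=0$ we have $U_1=1$, $F_i=t^{k_i}$, and $U_h=R_{ih}=0$
for $h\ge2$. Translating $t$ by a function of $u$, we arrange once and for all
that $F_i$ has no term in $t^{k_i-1}$.

A curve close to $L$ meets $X$ only near the $p_i$, and there the intersection
is defined by $F_i=R_{i2}=\dots=R_{ic}=0$. The coefficients of these
polynomials give a map
\[
\Phi=(F_i-t^{k_i},R_{i2},\dots,R_{ic})_i:(\GG,L)\longrightarrow(V,0),
\]
where, representing classes by polynomials of least degree,
\[
V=\bigoplus_{i=1}^s\Big(\cO_{L,p_i}/(t^{k_i-1})\oplus
\big(\cO_{L,p_i}/(t^{k_i})\big)^{c-1}\Big),\qquad \dim V=kc-s.
\]
Note that $\Phi$ vanishes on every curve as in Lemma~\ref{span}(a). Indeed, if
$(t-\alpha)^{k_i}$ divides $F_i$ and the $R_{ih}$, then $F_i=(t-\alpha)^{k_i}$,
so $\alpha=0$, and $R_{ih}=0$.

\begin{lem}\label{linear}
The derivative $d\Phi:H^0(N)\to V$ is induced by an $\cO_L$-linear surjection
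$\rho:N\to V$.
\end{lem}

\begin{proof}
Near $p_i$, the map $dg:T_Y|_L\to\cO_L^c$ is onto because $X$ is smooth. It
sends the tangent field $\partial_te$ of $L$ to $(k_it^{k_i-1},0,\dots,0)$, so
it induces a surjection from $N$ to the $i$-th summand of $V$. These
surjections define $\rho$. A tangent vector $v$ to $\GG$, viewed as a section
of $N$, is represented near $p_i$ by $\partial_ve$. Differentiating
\eqref{weier} at $u=0$ gives
\begin{equation}\label{deriv}
dg(\partial_ve)\equiv(\partial_vF_i,\partial_vR_{i2},\dots,\partial_vR_{ic})
\pmod{t^{k_i}},
\end{equation}
and hence $\rho(v)=d\Phi(v)$.
\end{proof}

\section{Cancelling poles at the general point}\label{poles}

Let $y$, $L$ and $T$ be as in Lemma~\ref{span}. Choose an affine coordinate $z$
on $L\setminus\{y\}$, and let $\Gamma$ be the $\CC[z]$-module of rational
sections of $N$ that are regular off $y$.

\begin{lem}\label{division}
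$\Gamma=H^0(N)+\CC[z]\,T$.
\end{lem}

\begin{proof}
If $w\in\Gamma$ has a pole of order $j>0$ at $y$, choose $v\in T$ with the same
value at $y$ as $z^{-j}w$. Then $w-z^jv$ has a pole of smaller order. Repeat.
\end{proof}

\begin{prop}\label{submersion}
The space $\GG$ is smooth at $L$ of dimension $m-3-K_Y\cdot L$, and $\Phi$ is a
submersion.
\end{prop}

\begin{proof}
Since global sections span $N_y$, the bundle $N$ is a sum of line bundles of
nonnegative degree. Thus $H^1(N)=0$, and $\GG$ is smooth of dimension
$\deg N+m-1=m-3-K_Y\cdot L$.

We have $\rho(\Gamma)=V$, because on the affine curve $L\setminus\{y\}$ finite
jets of a section can be prescribed at the $p_i$. We have $\rho(T)=0$, because
$\Phi$ vanishes on $B$. Lemmas~\ref{linear} and~\ref{division} now give
$d\Phi(H^0(N))=\rho(\Gamma)=V$.
\end{proof}

So near $L$ we may write
\begin{equation}\label{chart}
\GG=V\times\CC^\nu,\qquad \nu=\dim\GG-kc+s,
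\end{equation}
with the coefficients of the $F_i$ and $R_{ih}$ as coordinates on the first
factor.

\section{The theorem on secant rational curves}\label{mainsec}

We keep the setting of \S\ref{secants}.

\begin{thm}[{\cite[Theorem 4.1]{R}}]\label{main}
Let $y\in Y$ be general, and let $L\in\GG$ be any proper $(k.)$-secant through
$y$, with $Z=L\cap X=\sum_{i=1}^sk_ip_i$ of degree $k$.

{\rm(i)} If $(l.)$ refines $(k.)$ and has $r$ parts, then near $L$ the space
$S_{(l.)}$ is the product of $D_{(l.)}$ with a manifold, and has pure dimension
\[
m-3-K_Y\cdot L-kc+r.
\]
In particular, $L$ is a smooth point of both $S_k$ and $S_{(k.)}$.

{\rm(ii)} For every partition $(d.)$, the normalization of $S_{(d.)}$ is smooth
at all points over $L$. If $W\subset Z$ is properly of type $(d.)$, then
$\tilde S_{(d.)}$ is smooth at $(L,W)$.

{\rm(iii)} For each $i$, the map $(S_{(k.)},L)\to(X,p_i)$ taking a curve to its
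point of intersection near $p_i$ is a submersion. Hence, for $L$ general among
$(k.)$-secants, each $p_i$ is a general point of a component of $X$.
\end{thm}

\begin{proof}
We work in the chart \eqref{chart}. A divisor given near $p_i$ by a monic
polynomial $A_i$ lies in $X$ exactly when
\begin{equation}\label{factor}
F_i=A_iQ_{i1},\qquad R_{ih}=A_iQ_{ih}\quad(2\le h\le c),
\end{equation}
with $Q_{i1}$ monic of degree $k_i-\deg A_i$ and the other $Q_{ih}$ of smaller
degree. Division by a monic polynomial is possible and unique over any ring, so
this description is valid scheme-theoretically.

(i) For a divisor of degree $k$, \eqref{factor} says that $A_i=F_i$ and
$R_{ih}=0$. Therefore $S_k=\Def(Z)\times\CC^\nu$ and
$\tilde S_{(l.)}\cong S_{(l.)}=D_{(l.)}\times\CC^\nu$. The dimension is
$r-s+\nu=\dim\GG-kc+r$.

(ii) Let $(d.)$ have weight $d$ and $r$ parts, of which $b_j$ are equal to $j$.
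Let $\hat S$ be the space of tuples $(L',E_1,E_2,\dots)$, where $E_j$ is an
effective divisor of degree $b_j$ on $L'$ and $\sum jE_j\subset X$. It is
finite over $\GG$, with image $S_{(d.)}$.

Near a point of $\hat S$ over $L$, let $A_{ij}$ be the monic equation of the
part of $E_j$ close to $p_i$, and put $A_i=\prod_jA_{ij}^{\,j}$. Use
\eqref{factor} to eliminate the coordinates on $V$. What remains is $\CC^\nu$
together with the coefficients of the $A_{ij}$ and $Q_{ih}$. The only
constraint is that the roots of $A_iQ_{i1}$ sum to zero. For each $i$ this is a
nontrivial linear equation in the subleading coefficients of the $A_{ij}$ and
$Q_{i1}$. So $\hat S$ is smooth, of dimension
\[
\nu+r+c(k-d)-s=\dim\GG-cd+r.
\]

Suppose $W$ is properly of type $(d.)$. A nearby divisor of type $(d.)$ has,
near each point of $W$, an equation $(t-\alpha)^j$, and $\alpha$ is a linear
function of its coefficients. Thus $\hat S\to\tilde S_{(d.)}$ is an isomorphism
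over a neighbourhood of $(L,W)$, and $\tilde S_{(d.)}$ is smooth there.

To identify the normalization, first let $c\ge2$. At a general point of
$\hat S$, for each $i$, the product $\prod_jA_{ij}$ has simple roots and
$Q_{i1},Q_{i2}$ are coprime. (The linear constraint does not interfere, since a
translation of $t$ achieves it.) Then $L'\cap X$ equals $\sum jE_j$ and is
properly of type $(d.)$, so $L'$ has only one preimage. Hence, near $L$, the
finite map $\hat S\to S_{(d.)}$ is generically one-to-one, and is the
normalization. If $c=1$, all curves near $L$ meet $X$ in degree $k$. We may
then add parts equal to $1$ until $d=k$, without changing the set $S_{(d.)}$.
Now $Q_{i1}=1$, and the same argument applies.

(iii) By (i), $S_{(k.)}=\Phi^{-1}(0)$, and the map in question is
$u\mapsto e(u,0)$. Take $i=1$ and $\xi\in T_{p_1}X$. Choose an algebraic
section $w$ of $T_Y|_L$ over $L\setminus\{y\}$ with $w(p_1)=\xi$ and
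$dg(w)\equiv0\pmod{t^{k_i}}$ at every $p_i$; it suffices to give $w$ the jets
of suitable local sections of the bundle $\ker dg$. The class of $w$ in
$\Gamma$ is killed by $\rho$, as is $T$. By Lemma~\ref{division}, this class is
therefore $\sum f_jv_j$ with $f_j\in\CC[z]$ and $v_j\in\ker d\Phi$. Near $p_1$
this means that
\[
w=\sum f_j\,\partial_{v_j}e+\tau\,\partial_te
\]
for some function $\tau$. Applying $dg_1$ and using \eqref{deriv}, we get
$\tau k_1t^{k_1-1}\equiv0\pmod{t^{k_1}}$, so $\tau(p_1)=0$. Thus
$\xi=(\partial_ve)(p_1)$ for the vector $v=\sum f_j(p_1)v_j$, which is tangent
to $S_{(k.)}$.
\end{proof}

\begin{example}
Let $c=2$ and $Z=2p$. The polynomials are $t^2+\alpha$ and $\beta t+\gamma$. Up
to a smooth factor, $S_1$ is the Whitney umbrella $\gamma^2+\alpha\beta^2=0$,
the locus $S_2$ is its double line, and $S_{(2)}$ is its pinch point.
\end{example}

\begin{rem}\label{null}
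In \cite{R}, ``general'' means outside a nowhere dense analytic subset. By
\S\ref{general}, we obtain this for open pieces of algebraic varieties, the
setting intended there. For arbitrary analytic $X$ it is too much to ask. Let
$Y$ be $\PP^2$ minus the origin of an affine chart, let $\GG$ be the lines in
$Y$, and let $X=\{(1/j,h/j):j\ge1,\ h=0,1,2\}$. Each vertical line $x=1/j$ is a
trisecant, although the expected dimension is $-1$. No proper analytic subset
of $Y$ contains all these lines, since they accumulate on $x=0$.
\end{rem}

\section{Planar fibres}\label{planarsec}

\subsection{Statement}
From now on, $X\subset\PP^m$ is a closed irreducible subvariety of codimension
$c>\lambda\ge0$, and $\pi:X\to\PP^{m-\lambda-1}$ is the projection from a
general $\lambda$-plane $\Lambda$. Let $X_k^\Lambda$ be the image in
$\PP^{m-\lambda-1}$ of the relative Hilbert scheme of $k$ points of $\pi$. Its
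points are those whose fibre has length at least $k$.

\begin{thm}[{\cite[Theorem 5.1]{R}}]\label{planar}
Let $Z\subset X_{\rm reg}$ be a fibre of $\pi$ with length $k$ and embedding
dimension at most $2$. Then near the point $\pi(Z)$, the locus $X_k^\Lambda$ is
a submanifold of codimension $k(c-\lambda-1)$.
\end{thm}

\subsection{Cancelling poles along $\Lambda$}
Put $a=\lambda+1$ and $q=m-a$. Let $\GG$ now be the variety of $a$-planes whose
intersection with $X$ is finite and lies in $X_{\rm reg}$. Divide $\GG$ into
finitely many smooth locally closed subvarieties $B$, on each of which the
partition formed by the local lengths of $L\cap X$ is constant. A general
$\Lambda$ misses $X$ and is a regular value of each projection
\begin{equation}\label{flag}
\{(L,\Lambda'):L\in B,\ \Lambda'\text{ a hyperplane of }L\}
\longrightarrow \mathrm{Gr}(\lambda,\PP^m).
\end{equation}

Fix $L\in\GG$ containing $\Lambda$, let $B$ be its stratum, and put $T=T_LB$.
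Choose affine coordinates $(z,x)\in\CC^a\times\CC^q$ with $\Lambda$ at
infinity, $\pi(z,x)=x$ and $L=\{x=0\}$. The planes near $L$ are the graphs of
affine maps $\varphi:\CC^a\to\CC^q$, and those containing $\Lambda$ correspond
to the constants $\CC^q$. In particular $T\subset\CC[z]^q$.

\begin{lem}\label{division2}
$\CC[z]^q=\CC^q+\CC[z]\,T$.
\end{lem}

\begin{proof}
The part at infinity of the graph of $\varphi$ records the linear part of
$\varphi$. Since \eqref{flag} is a submersion at $(L,\Lambda)$, moving
$\Lambda$ within the hyperplane at infinity shows that every linear map is the
linear part of an element of $T$. So terms of positive degree can be cancelled,
from the top down, by multiples of elements of $T$.
\end{proof}

\subsection{Proof of Theorem \ref{planar}}
Write $Z=L\cap X\subset\CC^a$, and let $H$ be the Hilbert scheme of $k$ points
of $\CC^a$. It is smooth of dimension $ka$ at $Z$. This is clear for $a=1$. For
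$a=2$ it is Fogarty's theorem \cite{F} that the Hilbert scheme of $k$ points of
a smooth surface is smooth of dimension $2k$. For $a>2$, choose coordinates
near each point of $Z$ in which $Z\subset\CC^2\times0$. The nearby subschemes
are graphs of maps to $\CC^{a-2}$ from subschemes of the plane, so they form a
vector bundle of rank $k(a-2)$ over a manifold of dimension $2k$.

Let $g=(g_1,\dots,g_c)$ be equations of $X$ near each point of $Z$. Near
$(L,Z)\in\GG\times H$, consider the section
\[
\sigma(\varphi,Z')=g(z,\varphi(z))|_{Z'}\in\cO_{Z'}^c
\]
of a bundle of rank $kc$. It vanishes where the graph of $\varphi$ over $Z'$
lies in $X$. With the appropriate sign in the identification
$T_ZH=\Hom(\cI_Z,\cO_Z)$, its derivative is
\[
d\sigma(v,\eta)=\frac{\partial g}{\partial x}\,v+\eta(g|_L).
\]
The elements $\eta(g|_L)$ form a submodule $M\subset\cO_Z^c$. Taking
$\eta=\partial/\partial z_j$ shows that $M$ contains the columns of
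$\partial g/\partial z$. Since $dg$ has rank $c$, the $\CC[z]$-linear map
\[
\rho:\CC[z]^q\to\cO_Z^c/M,\qquad v\mapsto\frac{\partial g}{\partial x}\,v,
\]
is onto. Over $B$ the intersections with $X$ have constant length, so they form
a flat family and $B$ lifts to the zero set of $\sigma$. Hence $\rho(T)=0$, and
by Lemma~\ref{division2}, $\rho$ is already onto on $\CC^q$.

It follows that the restriction of $\sigma$ to $\CC^q\times H$ is transverse to
zero. Its zero scheme, the relative Hilbert scheme of $\pi$, is thus smooth of
dimension $q+ka-kc$ at $Z$. The relative Hilbert scheme is proper over
$\PP^q$, and its fibre over $\pi(Z)$ is a single reduced point because $Z$ has
length $k$. So it embeds in $\PP^q$ near that point, with image $X_k^\Lambda$.
\qed

\section{Curvilinear fibres}

We keep the notation of \S\ref{planarsec}. Let $X^\Lambda_{(d.)}$ be the locus
of points whose fibre contains a subscheme with cycle of the form
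$\sum d_jx_j$.

\begin{thm}[{\cite[Theorem 6.1]{R}}]\label{curvi}
Let $Z\subset X_{\rm reg}$ be a curvilinear fibre of $\pi$, with local lengths
$(k.)$. Near the point $\pi(Z)$ the following hold.

{\rm(i)} If $(l.)$ refines $(k.)$, then $X^\Lambda_{(l.)}$ is the product of
$D_{(l.)}$ with a manifold. In particular $X^\Lambda_{(k.)}$ is smooth.

{\rm(ii)} If $(d.)$ has weight $d$ and $r$ parts, then $X^\Lambda_{(d.)}$, when
nonempty, has pure codimension $d(c-\lambda)-r$ and smooth normalization.
\end{thm}

\begin{proof}
At each point $p_i$ of $Z=L\cap X$, choose coordinates $t,t_1,\dots,t_\lambda$
on $L$ in which $Z$ has ideal $(t^{k_i},t_1,\dots,t_\lambda)$. These generators
are minimal, so the equations of $X$ can be chosen with
\[
g|_L=(t^{k_i},0,\dots,0,t_1,\dots,t_\lambda).
\]
The last $\lambda$ equations define a germ of manifold $Y_i$ transverse to $L$,
in which $X$ has codimension $c-\lambda$. The planes near $L$ cut out smooth
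curve germs on $Y_i$, and the normal bundle of $L\cap Y_i$ in $Y_i$ is the
restriction of that of $L$.

The construction of \S\ref{coefficient} is local at the $p_i$, so it applies to
these curve germs, with $c-\lambda$ in place of $c$. It gives a map
$\Phi:(\GG,L)\to V$ that vanishes on $B$, and whose derivative is the
restriction of a $\CC[z]$-linear surjection $\CC[z]^q\to V$. By
Lemma~\ref{division2}, $\Phi$ is a submersion on $\CC^q$. We thus have a chart
\eqref{chart} on the target of $\pi$. This chart is all that was used in
proving parts (i) and (ii) of Theorem~\ref{main}, including the dimension
counts.
\end{proof}

\begin{rem}
When $\lambda=0$, every fibre lies on a line. For smooth $X$,
Theorem~\ref{curvi} then gives the result of Gruson and Peskine recalled in the
introduction.
\end{rem}

\end{document}
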